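# Interacting semi-flexible self-avoiding walks on the 3-simplex lattice: universality at positive temperature and infinitely many ground-state phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Self-avoiding walks with contact weight $u$ and bending weight $s$ are analysed rigorously on the 3-simplex lattice. For all $u,s>0$ the free energy is analytic, and an $N$-step walk has diameter $N^{\nu}$ up to logarithms, with $\nu=0.7986\ldots$. In the stiff limit, the laws $m\sim us^3$ and $l_p\sim1/(3us^3)$ for the contact density and persistence length are proved together with corrections, and the exponentially large scale at which the rod regime ends is determined. At zero temperature the model has infinitely many phases, selected by the ratio $\kappa$ of bending to contact energy. The ground-state energy is found exactly for all $\kappa\ge0$ outside $(56/131,3/4)$. Besides the known Hamiltonian and rigid-rod states, there are semi-compact phases with the new exponent $\ln16/\ln75$, and an infinite sequence of re-entrant compact phases accumulating at $\kappa=1$.

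## 1. Introduction

A self-avoiding walk (SAW) describes a linear polymer in a good solvent. Attraction between contacts favours collapse, while an energy cost for bends favours straight conformations. On finitely ramified fractals, which model inhomogeneous media, these effects can be followed through exact recurrence equations.

Dhar [1] obtained the exponents of ordinary SAWs on the 3-simplex lattice. Renormalization studies found that attraction alone does not change them on this lattice or on the Sierpinski gasket [2, 3]. Giacometti and Maritan [4] reached the same conclusion for stiffness alone, and argued by scaling that the persistence scale is exponential in $1/s$. Both energies were treated on the 4-simplex lattice in [5]. A semi-compact phase of flexible polymers, caused by frustration, was discovered on another fractal in [6], and semi-flexible Hamiltonian walks were studied in [7, 8]. Rigorous results for walks without either energy are available on the gasket [9, 10] and on nested fractals [11].

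The closest work is that of Marčetić [12], who derived the recurrence equations of the interacting semi-flexible model on the 3-simplex lattice. Their numerical iteration indicated an expanded phase for $1\le u<\infty$ and $0<s\le1$, and gave the leading behaviour of $m$ and $l_p$ as $s\to0$. Two zero-temperature states were identified from separate limits: a maximally compact state for $u\to\infty$ and a rigid rod for $s\to0$.

Here we prove and sharpen the positive-temperature findings of [12], extending them to repulsive and super-flexible walks and to the fixed-length ensemble. We then cool the system at fixed energies, so that $u\to\infty$ and $s\to0$ together. The two states of [12] turn out to be the extreme members of an infinite family.

Section 2 defines the model, and section 3 analyses its critical orbit. Subsections 3.1, 3.2 and 3.3 treat positive temperatures, the stiff limit and zero temperature. Section 4 gives conclusions, and Appendix A verifies the zero-temperature orbits.

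## 2. The model and its recurrence equations on the 3-simplex lattice

The generator $G^{(0)}$ is a single site. The triangle $G^{(r+1)}$ consists of three copies of $G^{(r)}$, each pair being joined by one bond between corners. A bond leaving a generator prolongs one of the two sides that meet at that corner.

A *contact* is a pair of neighbouring sites visited non-consecutively. A walk with $M$ contacts and $N_b$ bends has weight $u^Ms^{N_b}$, where $u=\exp(-\epsilon/k_BT)$ and $s=\exp(-\epsilon_b/k_BT)$. The partition function per site, $Z_N$, is the limit of $3^{-r}$ times the total weight of $N$-step walks in $G^{(r)}$.

A *crossing* of $G^{(r)}$ is a SAW joining the two ends of its base, with a prescribed external step at each end. It has type $i\in\{1,2,3\}$ if $i-1$ of these steps are not parallel to the base. Its weight is $x^Nu^Ms^{N_b}$, where $N$ counts its sites and $N_b$ includes bends at its ends. Let $A_{i,r}$ be the total weight of crossings of type $i$, and $B_{i,r}$ the weight of those that visit the third corner.

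A crossing of $G^{(r+1)}$ either uses only the two lower generators or passes through the top one. In the second case the lower pieces form a contact precisely when both visit their third corners. Put $w=u-1$ and

$$P=A_1^2+wB_1^2,\qquad Q=A_1A_2+wB_1B_2,\qquad R=A_2^2+wB_2^2 .$$

With a prime denoting order $r+1$, the equations of [12] are

$$\begin{aligned}A_1'&=A_1^2+A_3R,& A_2'&=A_1A_2+A_3Q,& A_3'&=A_2^2+A_3P,\\ B_1'&=B_3R,& B_2'&=B_3Q,& B_3'&=B_3P.\end{aligned}\tag{2.1}$$

We start at $r=0$ from $A_1=B_1=x$ and $A_2=B_2=A_3=B_3=xs$. One iteration gives the initial values used in [12].

Let $K=\max(s,1/s)$, $u_+=\max(u,1)$ and $u_-=\min(u,1)$. Changing an external step changes at most one bend, and $B_i\le A_i$. Therefore

$$K^{-1}\le \frac{A_{i+1}}{A_i}\le K,\qquad u_-\le\frac{P}{A_1^2},\ \frac{Q}{A_1A_2},\ \frac{R}{A_2^2}\le u_+ .\tag{2.2}$$

## 3. Analysis of the recurrence equations

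Write $X_r=(A_1,A_2,A_3,B_1,B_2,B_3)$ at order $r$, and set

$$\alpha=\frac{\sqrt5-1}{2},\qquad X^*=(\alpha,\alpha,\alpha,0,0,0),\qquad \lambda=\frac{7-\sqrt5}{2},\qquad \nu=\frac{\ln2}{\ln\lambda}.$$

Constants $c,C>0$ and $\rho\in(0,1)$ may change from line to line. Until subsection 3.2 they may depend on $u$ and $s$.

**Lemma 1.** *For all $u,s>0$ there is a unique fugacity $x_c$ at which $X_r\to X^*$. The convergence is exponential, and $x_c(u,s)$ is real-analytic.*

*Proof. Boundedness.* By (2.2), $A_1^2\le A_1'\le A_1^2(1+u_+K^4A_1)$. Thus $A_1$ diverges once it exceeds 1. It vanishes doubly exponentially once it falls below $c_0=(1+u_+K^4)^{-1}$. Both events are open conditions on $x$. Define $x_c=\sup\{x:A_{1,r}(x)\le1\text{ for all }r\}$. Then

$$c_0\le A_{1,r}(x_c)\le1\quad\text{for all }r.\tag{3.1}$$

A crossing has at least $2^r$ sites, so $A_{1,r}(x)\le(x/x_c)^{2^r}$ for $x<x_c$. Hence no other fugacity can lead to $X^*$.

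*Convergence.* At $x_c$ all $A_i$ stay in a compact subset of $(0,\infty)$. From (2.1),

$$\frac{B_3'}{A_3'}=\frac{B_3}{A_3}\cdot\frac{A_3P}{A_2^2+A_3P}\le\rho\,\frac{B_3}{A_3},$$

so all $B_i$ are $O(\rho^r)$. Put $q=A_2/A_1$ and $t=A_3$. Then $q'=q(1+t)/(1+tq^2)+O(\rho^r)$, which gives

$$\frac{1-q'}{1+q'}=\frac{1-tq}{1+tq}\cdot\frac{1-q}{1+q}+O(\rho^r).$$

The first factor has modulus bounded away from 1, so $q\to1$ exponentially. So does $A_3'/A_1'=(q^2+t)/(1+tq^2)+O(\rho^r)$. Consequently $A_1'=A_1^2+A_1^3+O(\rho^r)$, that is,

$$A_1'-\alpha=\big[1+A_1(A_1+\alpha+1)\big](A_1-\alpha)+O(\rho^r).$$

The bracket exceeds $1+c_0$. Iterating backwards and using (3.1) gives $A_{1,r}-\alpha=O(\rho^r)$.

*Transversality.* The Jacobian $J$ of (2.1) at $X^*$ is block diagonal and independent of $u$. Its $A$-block has rows $(2\alpha,2\alpha^2,\alpha^2)$, $(1,1,\alpha^2)$, $(2\alpha^2,2\alpha,\alpha^2)$ and eigenvalues $\lambda,\alpha^3,0$. Its $B$-block has eigenvalues $\alpha^2,0,0$.

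Split vectors as $Y=(Y^+,Y^-)$ along the unstable direction $(1,1,1,0,0,0)$ and the stable subspace. Use a norm $\max(|Y^+|,|Y^-|)$ in which $J$ contracts the stable part by $1/2$. At $x_c$, the vector $D_r=x\partial_xX_r$ obeys $D_{r+1}=(J+O(\rho^r))D_r$.

The cone $|D^-|\le|D^+|$ is invariant for large $r$. If $D_r$ stayed outside it, $D_r$ would tend to zero, whereas $x\partial_xA_{1,r}\ge c_02^r$. Inside the cone, $D^+_{r+1}=\lambda(1+O(\rho^r))D_r^+$ and $|D_r^-|/|D_r^+|\to0$. Hence

$$\lambda^{-r}D_r\to c\,(1,1,1,0,0,0),\qquad c>0.\tag{3.2}$$

*Analyticity.* We use Irwin's construction of the stable manifold [13]. Since $J$ is hyperbolic, the map $(Y_n)\mapsto\big(Y_0^-,(Y_{n+1}-JY_n)_n\big)$ has a bounded inverse on sequences tending to zero. The analytic implicit function theorem then describes the initial points of small orbits converging to $X^*$ as a graph $Y^+=\psi(Y^-,u)$. Here $Y=X-X^*$, and $\psi=O(|Y^-|^2)$ is analytic.

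For large $r$, the curve $x\mapsto X_r(x,u,s)$ meets this graph at $x_c$, transversally by (3.2). The intersection continues analytically in $(u,s)$, and by uniqueness it equals $x_c(u,s)$. ∎

**Lemma 2.** *For each type $i$:*

1. *$A_{i,r}\big(x_c\exp(c\lambda^{-k})\big)\le C$ whenever $r\le k$.*
2. *At $x_c$, a crossing of $G^{(r)}$ has between $c\lambda^r$ and $C\lambda^r$ sites with probability at least $c$.*
3. *$A_{i,k+j}\big(x_c\exp(-\lambda^{-k})\big)\le C\exp(-c2^j)$ for large $k$ and all $j\ge0$.*

*Proof.* Let $Y_r=X_r(x)-X_r(x_c)$. As long as $\|Y_r\|\le1$,

$$\|Y_{r+1}\|\le(\lambda+C\rho^r+C\|Y_r\|)\|Y_r\|.$$

By induction, $\|Y_r\|\le C\lambda^r|x-x_c|$ while the right side is small. This proves (1).

Thus $N/\lambda^r$ has a uniformly bounded exponential moment. Its mean is bounded below by (3.2). The Paley–Zygmund and Markov inequalities give (2).

At the fugacity in (3), statement (2) shows that $\hat A=\max_iA_i$ at order $k$ is at most a fixed number smaller than $\alpha$. From then on,

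$$\hat A'\le\hat A(\hat A+\hat A^2+C\rho^k).$$

Since $\alpha+\alpha^2=1$, $\hat A$ falls below $c_0/2$ after boundedly many steps. It then decays doubly exponentially. ∎

### 3.1. Results and discussion, $T>0$

**Theorem 1.** *For all $u,s>0$ and large $N$,*

$$|\ln(Z_Nx_c^N)|\le C\ln^2N .$$

*Hence $\omega=\lim Z_N^{1/N}=1/x_c$ exists and is real-analytic. With probability at least $1-\exp(-c\ln^3N)$, an $N$-step walk has diameter between $N^\nu/\ln^3N$ and $N^\nu\ln^3N$.*

*Proof.* We pass from crossings to fixed length by a decomposition into scales, in the spirit of [10].

*Lower bound.* By Lemma 2(2), there is $n_r\in[c\lambda^r,C\lambda^r]$ such that the type-1 crossings of $G^{(r)}$ with $n_r$ sites have critical weight at least $c\lambda^{-r}$. Here $n_0=1$. Write $N+1$ greedily as a sum of the $n_r$, from $r=\lfloor\log_\lambda N\rfloor$ downwards. Each $n_r$ is used at most $C$ times.

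Place the corresponding crossings in this order along the base of a generator of order $\lceil\log_2(N+1)\rceil$, starting at its left corner. They fit into successive subgenerators because their orders do not increase. Such starting corners make up a fraction at least $N^{-C}$ of all sites. This gives $Z_Nx_c^N\ge\exp(-C\ln^2N)$.

*Upper bound.* Partition the non-terminal sites of a walk into maximal crossings of generators. A maximal crossing of order $r$ lies in a generator of order $r+1$ that contains an endpoint of the walk. A generator has three external bonds, so it can be crossed only once. There are therefore at most six pieces of each order, and $O(\ln N)$ pieces in all.

Given the starting site, there are at most $\exp(C\ln^2N)$ choices of orders and exit corners. Each piece has at most one external contact. For any $x$ and any such choice, the total weight is thus at most $N^C$ times the product of the corresponding $A_{i,r}(x)$. Taking $x=x_c$ gives the upper bound.

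*Diameter.* If $n$ is the highest order of a piece, the diameter is comparable to $2^n$. Let $k=\lfloor\log_\lambda N\rfloor$, so that $2^k\asymp N^\nu$.

For walks with $2^n\ge c2^k\ln^3N$, apply the preceding bound at $x=x_c\exp(-\lambda^{-k})$. By Lemma 2(3), their critical weight is at most $\exp(C\ln^2N-c\ln^3N)$.

For walks with $n\le k'$, where $2^{k'}\asymp N^\nu/\ln^3N$, use $x=x_c\exp(c\lambda^{-k'})$. By Lemma 2(1), their critical weight is at most $\exp(C\ln^2N-cN\lambda^{-k'})$, and $N\lambda^{-k'}\ge c\ln^3N$. Division by the lower bound completes the proof. ∎

There is therefore no transition of any order at positive temperature. Since $\ln Z_N$ is convex in $(\ln u,\ln s)$, the mean numbers of contacts and bends per step converge to

$$m=\frac{\partial\ln\omega}{\partial\ln u},\qquad n_b=\frac{\partial\ln\omega}{\partial\ln s}.$$

As in [12], the persistence length is $l_p=1/n_b$.

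### 3.2. Results and discussion, $s\to0$

On the critical orbit, $q=A_2/A_1$ and $t=A_3$ start at order $s$ and end at $1$ and $\alpha$. For small fixed $h>0$, let $r_h$ be the first order $r\ge1$ at which one of them exceeds $h$. We take $\xi=2^{r_h}$ as the length at which the rod regime ends.

**Theorem 2.** *As $s\to0$, locally uniformly in $u>0$,*

$$\ln\omega=us^3+(1+2u^2)s^4+\left(10u+\tfrac92u^3+\tfrac12u^4\right)s^5+O(s^6),\tag{3.3}$$

$$m=us^3+4u^2s^4+O(s^{9/2}),\qquad l_p^{-1}=3us^3+4(1+2u^2)s^4+O(s^{9/2}).\tag{3.4}$$

*For fixed $u$ and every sufficiently small $h$, $s\log_2\xi\to\tau(u)$, where $\tau(1)=1$ and*

$$\tau(u)=\frac{\operatorname{arccosh}u}{\sqrt{u^2-1}}\quad(u>1),\qquad \tau(u)=\frac{\arccos u}{\sqrt{1-u^2}}\quad(u<1).$$

*Proof.* Constants are now independent of $s$. At $x_c$, put $y_r=-\ln A_{1,r}$ and $\chi_r=A_3R/A_1^2$, so that $\chi_r\le u_+t_rq_r^2$. By (3.1), $0\le y_r\le C\ln(1/s)$. Since $A_1'=A_1^2(1+\chi_r)$,

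$$y_r=\sum_{j=r}^{n-1}2^{r-j-1}\ln(1+\chi_j)+2^{r-n}y_n,\qquad y_0=\ln\omega.\tag{3.5}$$

For $r\ge1$ we have $B_{1,r}/A_{1,r}\le\chi_{r-1}$, and so

$$q_{r+1}=q_r\frac{1+t_r+O(t_r\chi_{r-1})}{1+\chi_r},\qquad t_{r+1}=A_{1,r}^2\big[t_r+q_r^2+O(t_r\chi_{r-1}^2)\big].$$

Let $H_r=\max_{1\le j\le r}\max(q_j,t_j)$. Then $H_1\asymp s$, and $H_{r+1}\le H_r+CH_r^2$ for $r<r_h$. Thus $H_r=O(s)$ for $r\le c/s$, and $r_h\ge c/s$.

Choose $h$ so small that $(1+Ch)^3\le3/2$, and put $r'=r_h-\lceil4\log_2(1/s)\rceil$. Equation (3.5) with $n=r_h$ gives $y_0=O(s^3)$ and $y_r=O(H_r^3)$ for $1\le r\le r'$. In this range,

$$q_{r+1}=q_r+q_rt_r+O(H_r^4),\qquad t_{r+1}=t_r+q_r^2+O(H_r^4),\tag{3.6}$$

with $q_1=s+us^2+O(s^4)$ and $t_1=us+s^2+O(s^4)$.

*Expansion.* For $1\le j\le n=\lceil7\log_2(1/s)\rceil$, induction in (3.6) and (2.1) gives

$$\begin{aligned}q_j&=s+jus^2+\tfrac12(1+u^2)j(j-1)s^3+O(j^3s^4),\\ t_j&=us+js^2+uj(j-1)s^3+O(j^3s^4),\\ B_{3,j}&=us+O(js^4),\qquad B_{2,j}=us^2+O(js^3).\end{aligned}$$

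Consequently $\chi_0=us^3+O(s^6)$, and for $j\ge1$,

$$\chi_j=us^3+(1+2u^2)js^4+\big[(2u+u^3)(2j^2-j)+u^4-u^3\big]s^5+O(j^3s^6).$$

Insert these into (3.5), using $\sum j2^{-j-1}=1$ and $\sum j^22^{-j-1}=3$. This gives (3.3). By convexity, each derivative lies between the left and right difference quotients. Increments $s^{3/2}$ in $\ln u$ and $\ln s$ give (3.4).

*Crossover.* For $(q,t)/s$, equation (3.6) is an Euler scheme with step $s$ for

$$\dot{\bar q}=\bar q\,\bar t,\qquad\dot{\bar t}=\bar q^{\,2},\qquad(\bar q,\bar t)(0)=(1,u).$$

Here $\bar t^{\,2}-\bar q^{\,2}=u^2-1$, so the solution blows up at time

$$\int_u^\infty\frac{dv}{v^2+1-u^2}=\tau(u).$$

Fix $\tau'<\tau(u)$. The scheme approximates the solution uniformly for $r\le\min(r',\tau'/s)$. If $r'\le\tau'/s$, then $H_{r'}=O(s)$. This would force $r_h-r'\ge c/s$, which is false for small $s$. Hence $\liminf sr_h\ge\tau(u)$.

For $\tau'$ near $\tau(u)$, at order $\lfloor\tau'/s\rfloor$ we have $v=t/q\in[1/2,2]$ and $H\le2q$. For small $h$ these conditions persist up to $r'$, because (3.6) gives

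$$v'=v+q(1-v^2)+O(q^2),\qquad 1/q'\le1/q-1/4.$$

The last inequality also gives $\limsup sr_h\le\tau'+4/\bar q(\tau')$. Let $\tau'\to\tau(u)$. ∎

For $u=1$ and $s=0.01$, the three terms of (3.3) give $1-x_c\approx1.0315\times10^{-6}$. The value reported in [12] is $1.0316\times10^{-6}$. Theorem 2 also confirms the suggestion of [12] that two different persistence scales are involved. The length $l_p$ grows like $s^{-3}$, while $\xi$ grows exponentially, as anticipated in [4] for $u=1$.

### 3.3. Results and discussion, $T\to0$

Let $\epsilon<0$ and $\kappa=\epsilon_b/|\epsilon|\ge0$. Then $u=\exp\beta$ and $s=\exp(-\kappa\beta)$, with $\beta=|\epsilon|/k_BT$. Define

$$e_0(\kappa)=\sup\frac{M-\kappa N_b}{N},$$

where the supremum is over type-1 crossings of all orders. This function is convex, nonincreasing and Lipschitz.

At $x_c$ every type-1 crossing has weight at most 1. At $x=\alpha\exp(-\beta e_0)$, the weight $A_{1,r}$ is at most its value for $(x,u,s)=(\alpha,1,1)$, which is $\alpha$. Therefore

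$$\beta e_0\le\ln\omega\le\beta e_0+\ln(1/\alpha).\tag{3.7}$$

Thus $-|\epsilon|e_0$ is the ground-state energy per step. Inside an interval on which $e_0=m_0-\kappa n_0$, convexity gives $m\to m_0$ and $n_b\to n_0$ as $T\to0$.

Call $M-\kappa N_b-eN$ the *score* of a crossing. By (3.7), as $T\to0$ the critical ensemble of type-1 crossings of $G^{(r)}$ concentrates on those of maximal score at $e=e_0$. We say that the ground states have exponent $\nu_0$ if all these maximizers have $N\asymp2^{r/\nu_0}$.

Put $\delta=1-\kappa$ and

$$p_k=\tfrac76\,2^k-1-\tfrac23(-1)^k,\qquad \ell_k=\left(k-\tfrac16\right)2^k+1-\tfrac13(-1)^k .$$

For $k=2,\ldots,6$, the pairs $(p_k,\ell_k)$ are $(3,8)$, $(9,24)$, $(17,62)$, $(37,156)$ and $(73,374)$.

**Theorem 3.** *The function $e_0$ and the exponent $\nu_0$ are as follows.*

| Range of $\kappa$ | $e_0(\kappa)$ | $\nu_0$ | Phase |
|---|---|---|---|
| $[0,\frac13)$ | $(3-4\kappa)/6$ | $\ln2/\ln3$ | Hamiltonian |
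| $(\frac13,\frac{56}{131}]$ | $(109-142\kappa)/222$ | $\ln16/\ln75$ | semi-compact |
| $[\frac34,\frac{21}{26})$ | $(213-226\kappa)/594$ | $\ln16/\ln75$ | semi-compact |
| $(\frac{21}{26},\frac{19}{22}]$ | $(17-18\kappa)/48$ | $\ln2/\ln3$ | compact with holes |
| $[\frac{19}{22},\frac{1039}{1190}]$ | $(127-134\kappa)/372$ | $\ln2/\ln3$ | compact with holes |
| $[\frac{1039}{1190},1)$ | $\max_{k\ge5}(p_k\delta-\frac12)/\ell_k$ | $\ln2/\ln3$ | compact with holes |
| $(1,\infty)$ | $0$ | $1$ | rigid rod |

*Every $k\ge5$ is the maximizer on an interval, in whose interior $l_p\to\ell_k/p_k$. There are thus infinitely many first-order transitions, at*

$$\delta_k=\frac{\ell_{k+1}-\ell_k}{2(p_k\ell_{k+1}-p_{k+1}\ell_k)}=\frac{109}{2450},\ \frac{251}{8222},\ \ldots\qquad(k=5,6,\ldots).\tag{3.8}$$

*As $\kappa\uparrow1$, we have $e_0\sim7\delta/(6\log_2(1/\delta))$, and the zero-temperature persistence length is asymptotic to $\frac67\log_2(1/\delta)$.*

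*Proof. Recurrence for the scores.* Let $a_i$ and $b_i$ be the maximal scores among the crossings counted by $A_i$ and $B_i$. The decomposition behind (2.1) gives

$$\begin{aligned}a_1'&=\max(2a_1,\ a_3+\hat R),&b_1'&=b_3+\hat R,&\hat R&=\max(2a_2,\ 2b_2+1),\\ a_2'&=\max(a_1+a_2,\ a_3+\hat Q),&b_2'&=b_3+\hat Q,&\hat Q&=\max(a_1+a_2,\ b_1+b_2+1),\\ a_3'&=\max(2a_2,\ a_3+\hat P),&b_3'&=b_3+\hat P,&\hat P&=\max(2a_1,\ 2b_1+1).\end{aligned}\tag{3.9}$$

If the sequence $a_{1,r}$ is bounded for some $e$, then $e=e_0$. Indeed, $a_1'\ge2a_1$ forces every $a_{1,r}\le0$, so $e\ge e_0$. Then $a_{1,r}\le-(e-e_0)2^r$ forces equality. It therefore suffices to exhibit a bounded orbit.

*Reduction.* Call an order *regular* if $a_2=b_2$ and $a_3=b_3$. Define

$$U_r=a_{1,r},\quad V_r=b_{1,r},\quad d_r=b_{1,r}-b_{2,r},\quad z_r=-b_{2,r}-\tfrac12,\quad g_r=U_r-V_r-\tfrac12,$$

and write $g^+=\max(g,0)$. At a regular order with $g_r<1/2$, equation (3.9) gives

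$$b_1'=b_3+2b_2+1,\qquad b_2'=b_3+b_1+b_2+1,\qquad b_3'=b_3+2b_1+1+2g_r^+.\tag{3.10}$$

The next order is regular if $a_1+b_2<b_2'$ and $2b_2<b_3'$. Together these requirements read

$$g_r<\tfrac12,\qquad U_r+z_{r+1}-z_r<0,\qquad z_{r+1}-2z_r-d_r<\tfrac12,\tag{3.11}$$

where the last has been strengthened by dropping the term $-2g_r^+$. Starting from a regular order, as long as (3.11) holds, we have $d_r=(-1)^rd$ and

$$V_r=d_r-z_r-\tfrac12,\qquad U_{r+1}=\max(2U_r,V_{r+1}),\qquad z_{r+2}=3z_{r+1}-2g_r^+ .\tag{3.12}$$

By induction, a solution of (3.12) with the correct initial data that satisfies (3.11) is the true orbit.

For the first six rows, Appendix A constructs such a bounded solution at the stated value of $e$. It also proves (3.8) and the asymptotics. Continuity then gives $e_0(1)=0$, so $M\le N_b$ for every type-1 crossing. For $\kappa>1$, the straight crossing is therefore the only maximizer.

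*Exponents.* In each orbit of Appendix A, $U_r$ stays between two negative constants. It can therefore double only boundedly many times in succession. By the strict inequalities (3.11), a maximizer that enters the top generator also visits the third corner. Hence a ground state is a row of boundedly many optimal $B_1$-crossings, whose order differs from $r$ by a bounded amount.

In the compact rows, $g_r<0$ for all large $r$. By (3.10), every optimal $B$-crossing then consists of three optimal $B$-crossings of the previous order. Thus $N\asymp3^r$.

In the semi-compact rows, the orbit eventually has period four. At one order $n+1$ in each period, $g_{n+1}>0$ and $U_{n+1}=2V_n$. At the other three orders, $g<0$. Count the optimal $B$-crossings of order $n$ contained in those of higher order:

- At order $n+1$, each type contains 3.
- At order $n+2$, types 1 and 2 contain 9, while type 3 contains $3+2\cdot2=7$.
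- At order $n+3$, each type contains $7+9+9=25$.
- At order $n+4$, each type contains 75.

Thus $N\asymp75^{r/4}$. ∎

The exponent $\ln16/\ln75\approx0.6422$ lies strictly between the compact value $0.6309$ and the expanded value $0.7986$. The density of these states falls by a factor $75/81$ every four orders. Increasing the bending energy thus first destroys compactness, at $\kappa=1/3$, and later restores it, at $\kappa=21/26$. The rigid rod, which [12] assigns to semi-flexible chains at zero temperature, is a ground state only for $\kappa\ge1$.

We have no closed form for $56/131<\kappa<3/4$. Convexity confines the limiting bend density there to $[226/594,\,142/222]$. This excludes both the rod value $0$ and the Hamiltonian value $2/3$.

## 4. Summary and conclusions

For all positive weights, interacting semi-flexible SAWs on the 3-simplex lattice have an analytic free energy and the size exponent of ordinary SAWs. Their stiff limit is described by the expansion (3.3) and the crossover length $\xi=2^{(\tau(u)+o(1))/s}$.

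This universality fails at zero temperature. Competition between the two energies produces semi-compact states with exponent $\ln16/\ln75$, re-entrant compactness, and infinitely many first-order transitions before the rod is reached. The exact ground states for $56/131<\kappa<3/4$ remain an open problem.

## Appendix A

We construct the orbits used in Theorem 3.

**Initial data.** Order 0 is regular, with $(b_1,b_2,b_3)=(-e,-\kappa-e,-\kappa-e)$. This gives

$$d=\kappa,\qquad z_0=\kappa+e-\tfrac12,\qquad z_1=2\kappa+3e-\tfrac32,\qquad U_0=V_0=-e.\tag{A.1}$$

For $\kappa\ge3/4$ we start at order 2 instead. All values of $e$ used below in this range satisfy $0<e<\delta/3$. At order 1, (3.9) gives

$$a_1=-2e,\quad b_1=1-3\kappa-3e,\quad a_2=b_2=1-2\kappa-3e,\quad a_3=b_3=\delta-3e>0.$$

Here $\hat P=2a_1$, $\hat Q=a_1+a_2$ and $\hat R=2b_2+1$. Order 2 is then regular, with

$$(b_1,b_2,b_3)=(4-5\kappa-9e,\ 2-3\kappa-8e,\ 1-\kappa-7e).$$

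Hence

$$d=2\delta-e,\quad z_2=\tfrac12-3\delta+8e,\quad z_3=\tfrac12-9\delta+24e,\quad U_2=\max(-4e,V_2).\tag{A.2}$$

**Row 1.** Take $e=\frac12-\frac23\kappa$ in (A.1), with $z_0=\kappa/3$ and $z_r=0$ for $r\ge1$. Then $V_j\le\kappa-\frac12$ and $U_r=\max_{j\le r}2^{r-j}V_j$. Hence $g_r\le\max(-\frac12,3\kappa-1)<0$, and both (3.11) and (3.12) hold.

**Rows 2 and 3.** Let $d=(1+37\theta)/3$, with $0<\theta\le1/131$. Suppose that at an odd order $j$,

$$z_j=\theta,\qquad z_{j+1}=3\theta,\qquad g_j\le0.\tag{A.3}$$

The last condition means $U_j\le-\frac13-\frac{40}3\theta$. Equation (3.12) then gives:

| $r$ | $z_r$ | $V_r$ | $U_r$ | $g_r$ |
|---|---|---|---|---|
| $j+1$ | $3\theta$ | $-\frac16+\frac{28}3\theta$ | $V_r$ | $-\frac12$ |
| $j+2$ | $9\theta$ | $-\frac56-\frac{64}3\theta$ | $2V_{r-1}$ | $40\theta$ |
| $j+3$ | $27\theta$ | $-\frac16-\frac{44}3\theta$ | $V_r$ | $-\frac12$ |
| $j+4$ | $\theta$ | $-\frac56-\frac{40}3\theta$ | $2V_{r-1}$ | $-16\theta$ |

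Each maximum defining $U_r$ is strict, since $\theta<1/104$. Condition (A.3) recurs at $j+4$, so the orbit is periodic. The three inequalities (3.11) are tightest at order $j+2$. There they reduce to $\theta<1/80$, $\theta<1/110$ and $\theta<1/128$, all of which hold.

For row 2, put $\kappa=(1+37\theta)/3$ and $e=\frac5{18}-\frac{71}9\theta$, with $0<\theta\le1/131$. From (A.1),

$$z_0=\frac{1+40\theta}9,\qquad z_1=\theta,\qquad g_0=-\tfrac12,\qquad g_1=\max\Big(\frac{262\theta-2}9,-\frac12\Big)\le0.$$

Thus (A.3) holds with $j=1$.

For row 3, put $\delta=(5+198\theta)/26$ and $e=(2+113\theta)/39$, with $0<\theta\le1/132$. From (A.2), $d=(1+37\theta)/3$ and

$$z_2=\frac{1+\theta}3,\qquad z_3=\theta,\qquad g_2=\max\left(-4e-12\theta,-\tfrac12\right)<0.$$

Moreover, $U_3=\max(-8e,\,24\theta-1,\,V_3)<-\frac13-\frac{40}3\theta$. Thus (A.3) holds with $j=3$.

In both rows (3.11) also holds at order $j-1$, where $g<0$, $U<0$ and $z$ decreases.

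**A criterion for rows 4–6.** Use (A.2), and put $\gamma_r=z_r-d_r-2^re$. Suppose that a nonnegative, eventually zero sequence satisfies

$$z_{r+2}=3z_{r+1}-2\gamma_r^+\quad(r\ge2),\qquad z_r\le z_j+\eta\quad(2\le j<r),\tag{A.4}$$

where $0\le\eta\le e$ and $\eta<1-3d$. We claim that it gives the true orbit, with $g_r<0$ for large $r$.

Indeed, $V_j<-\frac16$ and

$$U_r=\max\Big(-2^re,\ \max_{2\le j\le r}2^{r-j}V_j\Big).$$

In $g_r=U_r+z_r-d_r$, the term $j=r$ contributes $-\frac12$. A term $j<r$ contributes at most

$$2\left(d-z_j-\tfrac12\right)+z_r+d\le3d-1+\eta<0.$$

So $g_r^+=\gamma_r^+$, and $g_r<0$ eventually.

For the first inequality in (3.11), note that $\gamma_2=\frac12-5\delta+5e<\frac12$. For $r\ge3$ we have $\gamma_r\le z_2+\eta+d-8e\le\frac12-\delta$. The other two inequalities follow from $U_r\le\max(-4e,-\frac16)$, $\eta\le e<\frac1{12}$ and $d<\frac13$. This proves the claim.

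In rows 5 and 6 we have $\delta\le3/22$, so $1-3d>2/11>e$ and we may take $\eta=e$.

**Row 4.** Here $3/22\le\delta<5/26$ and $e=(18\delta-1)/48$, so $d<\frac13$. Take $z_2=\frac13$ and $z_r=0$ for $r\ge3$. Then

$$\gamma_2=\frac{19-150\delta}{48}<0,\qquad \gamma_r\le d-8e=\frac{3-22\delta}{16}\le0\quad(r\ge3).$$

Thus (A.4) holds with $\eta=0$.

**Row 5.** Here $151/1190\le\delta\le3/22$ and $e=(134\delta-7)/372$. Take $z_3=(3-22\delta)/62$, $z_2=(1+z_3)/3$, $z_4=3z_3$, and $z_r=0$ for $r\ge5$. Then

$$\gamma_2=\frac{151-1190\delta}{372}\le0,\qquad\gamma_3=\tfrac92z_3.$$

Also $z_4\le\frac{12}{1190}<\frac{32}{1190}\le e$ and $d<15e$, so $\gamma_r<0$ for $r\ge4$. Thus (A.4) holds.

**Row 6.** Let $0<\delta\le151/1190$, and let $k\ge5$ attain the maximum that defines $e$. The maximum exists because the terms are eventually positive and tend to zero.

The sequence $\zeta_r=\frac12-p_r\delta+\ell_re$ has the initial values (A.2) and solves

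$$\zeta_{r+2}=3\zeta_{r+1}-2(\zeta_r-d_r-2^re).$$

By maximality, $\zeta_k=0$ and $\zeta_r\ge0$ for $r\ge5$. The differences $\Delta_r=\zeta_r-\zeta_{r+1}$ satisfy

$$\Delta_r=2^r\left[\tfrac76\delta-\left(r+\tfrac{11}6\right)e\right]+\tfrac23d_r,\qquad\Delta_{r+1}=2(\Delta_r-d_r-2^re).\tag{A.5}$$

In particular, $\Delta_2=6\delta-16e>0$ and $\Delta_3=8\delta-38e$. The inequality $\Delta_k\le0$ gives $e>\delta/(k+2)$.

Take $z_r=\zeta_r$ for $r\le k$, and $z_r=0$ afterwards. Then $\gamma_{k-1}=-\zeta_{k+1}/2\le0$, and $\gamma_r\le d-2^ke<0$ for $r\ge k$. It remains to check that $z_r\ge0$, that $z$ is nonincreasing up to $\eta$, and that $\gamma_r=(3\zeta_{r+1}-\zeta_{r+2})/2\ge0$ for $r\le k-2$.

*Case $k=5$.* We have

$$\zeta_4=\frac{47-358\delta}{156}>0,\qquad\gamma_3=\tfrac32\zeta_4>0,\qquad\gamma_2=\frac{151-1190\delta}{312}\ge0.$$

Hence $\zeta_3=(\zeta_4+2\gamma_2)/3>0$. The only possible increase of $z$ is from order 3 to order 4. Since $e/\delta\le32/151<8/37$, we have $\Delta_3\ge-e$. Thus (A.4) holds.

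*Case $k\ge6$.* Now $e/\delta<p_k/\ell_k<7/(6k-1)\le1/5$, so $\Delta_3>0$. Also $\Delta_{k-1}=\zeta_{k-1}\ge0$. Since $2^{k-2}e>2\delta>d$, equation (A.5) gives $\Delta_{k-2}>0$. The function

$$\phi(r)=\tfrac76\delta-\left(r+\tfrac{11}6\right)e-\tfrac23d\,2^{-r}$$

is concave, and $2^{-r}\Delta_r\ge\phi(r)$, with equality for odd $r$. It is nonnegative at $r=3$ and at the odd member of $\{k-2,k-1\}$, hence also between them. So $\zeta_r$ is nonincreasing on $[2,k]$ and ends at zero. This gives all the required inequalities.

**The transition points.** Put $\sigma_r=(p_{r+1}-p_r)/(\ell_{r+1}-\ell_r)$ for $r\ge5$. The identities (A.5) hold for arbitrary $e$ and $\delta$, with $d=2\delta-e$. If $e/\delta=\sigma_r$, then $\Delta_r=0$. It follows that $e>\delta/(r+2)$, and hence $\Delta_{r+1}<0$. This means $\sigma_{r+1}<\sigma_r$.

The points $(\ell_k,p_k)$, $k\ge5$, are therefore the vertices of a strictly concave polygon. The ratio $e_0/\delta$ is the slope of its tangent from the point $(0,1/(2\delta))$. At $\delta=151/1190$ the tangent touches $k=5$, because $32/151>1/5$. As $\delta$ decreases to zero, it touches every later vertex in turn, changing vertex at the values (3.8).

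The explicit formulas give $\delta_k\sim\frac3{14}k2^{-k}$ and $\sigma_k\sim p_k/\ell_k\sim7/(6k)$. In phase $k\ge6$ we have $\sigma_k\le e_0/\delta\le\sigma_{k-1}$, and $k\sim\log_2(1/\delta)$. This proves the asymptotic statements of Theorem 3.
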